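\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{lab}[prop]{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}

\title{Hilbert's 17th problem for polynomial metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a positive semidefinite quadratic differential form on $\R^n$ with polynomial coefficients. We ask when $g$ is a sum of squares of differentials of rational functions, that is, when it is induced by a rational map to a Euclidean space. For $n\ge 2$ positivity is not enough. We give a complete answer for the forms $Q\cdot(dx_1^2+\dots+dx_n^2)$, where $Q$ is any nonnegative polynomial. For a positive definite form with positive definite leading part we show that an algebraic isometric embedding exists if and only if one explicit $1$-form is closed. In the degrees $6,10,14,\dots$ the embedding can then be chosen rational.
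\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{form} is a quadratic differential form $g=\sum_{i,j}g_{ij}\,dx_idx_j$ with $g_{ij}=g_{ji}$. If the $g_{ij}$ are polynomials, the degree of $g$ is the maximum of their degrees. For a map $f=(f_1,\dots,f_q)$ we write $|df|^2=\sum_i df_i^2$. We are interested in the equation
\[
g=|df|^2,
\]
which says that $f$ induces $g$ from the Euclidean metric of $\R^q$. The number $q$ is not prescribed.

If $g$ is positive definite, there is a smooth solution by Nash's theorem \cite{nash}. If $g$ is polynomial, the equation can also be read as a problem on sums of squares; its analogy with Waring's problem is discussed by Gromov \cite[Section 2.1]{gromov}. With signs allowed there is always a polynomial solution, since
\[
2a\,db\,dc=d(ab)\,dc+d(ac)\,db-da\,d(bc).
\]
Moreover, by diagonalization and Artin's solution of Hilbert's 17th problem \cite{artin}, every positive semidefinite (psd) polynomial form is a sum of squares of rational $1$-forms. The problem we study is whether these $1$-forms can be chosen to be differentials of rational functions, or at least of Nash (analytic and algebraic) functions. For $n=1$ they can: write the coefficient as a sum of two squares and integrate. We therefore assume $n\ge2$ on $\R^n$.

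We know of no earlier criterion for this problem. The closest results we are aware of are approximate. Jaoui \cite[Theorem 2.3.1]{jaoui} uses Nash's twist to approximate smooth metrics on compact manifolds by metrics induced by algebraic embeddings. Here the equation has to hold exactly, and the behavior of $g$ at its zeros and at infinity decides the answer.

In Section~\ref{sec:initial} we pass to initial forms. If $g=|df|^2$ with $f$ algebraic, then the contraction of each initial form of $g$ with the Euler vector field is closed. We call such initial forms \emph{straight}. The condition reflects the known fact that semialgebraic sets are infinitesimally cones, see for example \cite{bl}. It fails for general positive definite forms of every positive degree.

The main work is the converse. In Section~\ref{sec:length} we construct rational maps $f$ on a compact variety for which both $|f|^2$ and the metric induced by $f/|f|$ are prescribed. In Section~\ref{sec:conical} we show that straightness allows us to choose $|f|^2$ such that the metric required of $f/|f|$ has neither zeros nor poles. In Section~\ref{sec:polynomial} we return to $\R^n$ and obtain the following two results.

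\begin{thm*}[Theorem~\ref{thm:conformal}]
Let $0\ne Q\in\R[x_1,\dots,x_n]$ be nonnegative. Then $Q\,|dx|^2$ is a sum of squares of differentials of rational functions if and only if the highest homogeneous part of $Q$, and for every real zero $a$ of $Q$ the lowest homogeneous part of $Q(a+x)$, is a constant multiple of a power of $x_1^2+\dots+x_n^2$.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm:embedding}]
Let $g$ be a positive definite polynomial form on $\R^n$ of positive degree whose highest homogeneous part $g^\infty$ is positive definite on $\R^n\setminus\{0\}$. Then $g$ is induced by a Nash embedding into a Euclidean space if and only if $\sum_{i,j}g^\infty_{ij}x_i\,dx_j$ is closed. If $\deg g\in\{6,10,14,\dots\}$, the embedding can then be chosen rational without real poles.
\end{thm*}

In degrees divisible by $4$ there is a second obstruction to rational solutions, which is of a metric nature. We do not obtain a criterion for all psd polynomial forms. The remaining cases are listed in Remark~\ref{rem:open}.

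\section{Preliminaries}

By a \emph{variety} we mean an affine real algebraic variety in the sense of \cite[Chapter 3]{bcr}. Real projective space $\P^n$ and its blow-ups at finitely many points are compact nonsingular varieties. A function on a Zariski open subset of a variety $X\subseteq\R^N$ is \emph{regular} if it is a quotient of polynomials whose denominator has no zero on that subset. If $X$ is nonsingular, the orthogonal projection $\pi\colon\R^N\to T_xX$ depends regularly on $x$, and a form on $X$ is regular if its composition with $\pi$ has regular coefficients. We write $k>k'$ if $k-k'$ is positive definite.

If $X$ is compact and nonsingular, polynomials are dense in $C^\infty(X)$ for the $C^1$-norm by the Weierstrass theorem. We also need the following case of Schm\"udgen's theorem.

\begin{thm}[{\cite{schmuedgen}}]
\label{thm:schmuedgen}
Let $Y\subseteq\R^N$ be a compact algebraic set. Every polynomial function that is strictly positive on $Y$ is a sum of squares of polynomial functions on $Y$.
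\end{thm}

\begin{cor}
\label{cor:sos}
Let $X\subseteq\R^N$ be a compact algebraic set, let $h$ be a polynomial without zeros on $X$, and let $A$ be the algebra of functions on $X$ generated by the coordinates and $1/h$. Then every strictly positive element of $A$ is a sum of squares in $A$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:schmuedgen} to $Y=\{(x,v)\in X\times\R\colon h(x)v=1\}$.
\end{proof}

For a map $F$ to $\R^q$ we define, wherever $F\neq0$,
\[
k_F:=\bigl|d(F/|F|)\bigr|^2 .
\]
This form does not change if $F$ is multiplied by a nowhere vanishing function. With $P=|F|^2$ we have
\begin{equation}
\label{eq:polar}
|dF|^2=\frac{dP^2}{4P}+P\,k_F,\qquad k_{F\otimes G}=k_F+k_G .
\end{equation}
Both identities follow from $u\cdot du=0$ for maps $u$ of length one.

\section{Initial forms}
\label{sec:initial}

Let $E=\sum_i x_i\partial_i$ be the Euler vector field on $\R^n$.

\begin{dfn}
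Let $g\ne0$ be a psd polynomial form. Its \emph{initial form at infinity} is its homogeneous part of highest degree. Its \emph{initial form at $a\in\R^n$} is the homogeneous part of lowest degree of $\sum g_{ij}(a+x)\,dx_idx_j$. An initial form $g^0$ is psd, so its degree is $2m-2$ for some integer $m\ge1$. We call $g^0$ \emph{straight} if the $1$-form
\[
g^0(E,\cdot)=\sum_{i,j}g^0_{ij}x_i\,dx_j
\]
is closed.
\end{dfn}

By Cartan's formula for the Lie derivative along $E$, the form $g^0$ is straight if and only if
\begin{equation}
\label{eq:straight}
g^0(E,\cdot)=\frac1{2m}\,d\bigl(g^0(E,E)\bigr).
\end{equation}

\begin{prop}
\label{prop:necessary}
Let $g\neq0$ be a polynomial form. Assume that $g=|df|^2$ on $\{h\ne0\}$, where $h\neq0$ is a polynomial and $f$ is a Nash map on this set. Then every initial form $g^0$ of $g$ is straight. If $f$ is rational and $\deg g^0=2m-2$, then $g^0=|df_m|^2$ for a homogeneous rational map $f_m$ of degree $m$.
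\end{prop}
\begin{proof}
We treat the initial form at infinity and let $s\to\infty$. For the initial form at a point, translate the point to the origin and let $s\to0^+$.

Choose a closed ball $B$ on which the highest homogeneous part of $h$ has no zero. Then $f(sx)$ is a Nash function of $(x,s)$ for $x$ in the interior of $B$ and $s$ large. By Puiseux's theorem with parameters \cite{pawlucki}, after passing to a smaller ball there are positive integers $e,l$ such that $\sigma^lf(\sigma^{-e}x)$ extends analytically to $\sigma=0$. Hence we have an expansion
\[
f(sx)=\sum_\alpha s^\alpha f_\alpha(x)
\]
with analytic coefficients and exponents in $\frac1e\mathbb Z$ bounded above, which may be differentiated termwise. Since $s\partial_s$ and $E$ agree on $f(sx)$, we get $Ef_\alpha=\alpha f_\alpha$.

Let $\alpha$ be the largest exponent for which $f_\alpha$ is not constant. The pullback of $g$ under $x\mapsto sx$ has leading term $s^{2\alpha}|df_\alpha|^2$, and it also has leading term $s^{2m}g^0$. Therefore $\alpha=m$ and $g^0=|df_m|^2$. It follows that
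\[
g^0(E,\cdot)=m\,f_m\cdot df_m=\tfrac m2\,d|f_m|^2 .
\]
This polynomial $1$-form is closed on a ball, hence everywhere. If $f$ is rational, the expansion is a Laurent expansion and $f_m$ is a homogeneous rational map of degree $m$.
\end{proof}

Let $g^0$ be straight and positive definite on $\R^n\setminus\{0\}$, and put $R=\frac1m\sqrt{g^0(E,E)}$. By \eqref{eq:straight} the form $k=(g^0-dR^2)/R^2$ has $E$ in its kernel. It is invariant under all dilations, and it is positive definite on $\ker dR$. Thus
\begin{equation}
\label{eq:cone}
g^0=dR^2+R^2k
\end{equation}
for a regular positive definite form $k$ on $\P^{n-1}$. We call $k$ the \emph{link} of $g^0$ and also regard it as a metric on $S^{n-1}$.

\begin{dfn}
Such a form $g^0$ is \emph{wide} if there is a smooth odd map $\psi$ from $S^{n-1}$ to some unit sphere with $|d\psi|^2<k$. It is \emph{weakly wide} if there is an odd $1$-Lipschitz map from $(S^{n-1},k)$ to some unit sphere.
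\end{dfn}

For $n=2$ these conditions say that the length of $(S^1,k)$ is $>2\pi$ and $\ge2\pi$, respectively.

\begin{cor}
\label{cor:wide}
Let $g=|df|^2$ be a polynomial form with $f$ rational, and let $g^0$ be an initial form which is positive definite on $\R^n\setminus\{0\}$. If $4$ divides $\deg g^0$, then $g^0$ is weakly wide.
\end{cor}
\begin{proof}
Here $m$ is odd, so the map $f_m$ of Proposition~\ref{prop:necessary} is odd. Its differential is bounded on bounded sets. On a segment joining two points where $f_m$ is defined, it is a rational map of one variable with bounded derivative, so it has no pole there. Hence $f_m$ extends to a locally Lipschitz map on $\R^n$. We have $|f_m|=R$, and \eqref{eq:polar} and \eqref{eq:cone} show that $\psi=f_m/R$ satisfies $|d\psi|^2=k$ almost everywhere. Thus $\psi$ is $1$-Lipschitz.
\end{proof}

\begin{example}
\label{ex:round}
Let $g^0=Q^0|dx|^2$ with $Q^0\ne0$ nonnegative and homogeneous of degree $2m-2$. Then $g^0(E,\cdot)=\frac12Q^0\,d|x|^2$. This is closed if and only if $Q^0$ is constant on spheres, that is, $Q^0=c|x|^{2m-2}$ with $c>0$. In this case $R=\sqrt c\,|x|^m/m$ and the link is $m^2$ times the round metric. Taking for $\psi$ the identity, we see that $g^0$ is wide if $m\ge2$.
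\end{example}

\section{Maps of prescribed length}
\label{sec:length}

In this section and the next, $X\subseteq\R^N$ is a compact nonsingular variety. We first need an auxiliary statement on maps to spheres. Its proof is Nash's twist \cite{nash}. The error term of the twist is absorbed by completing a map to one of constant length inside a tensor power, a device familiar from the study of sphere maps \cite{cd}.

\begin{lem}
\label{lem:sphere}
For every regular positive definite form $k$ on $X$ there is a regular map $u\colon X\to\R^q$ with $|u|=1$ and $|du|^2=k$.
\end{lem}
\begin{proof}
For a linear function $l$ on $\R^N$ put $z=(1+il)/(1-il)$ and $\alpha=2\,dl/(1+l^2)$, so that $|z|=1$ and $dz=iz\alpha$.

At a given point, $k$ is a combination with positive coefficients of finitely many forms $\alpha^2$ that span $S^2T^*X$ there. This remains true nearby. By compactness we find $l_1,\dots,l_J$ such that the bundle map
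\[
\Lambda\colon X\times\R^J\to S^2T^*X,\qquad c\mapsto\sum_jc_j\alpha_j^2,
\]
is surjective and, at every point, $k$ is a positive combination of a spanning subset of the $\alpha_j^2$. After a small perturbation all $J$ coefficients are positive. A partition of unity now gives a continuous $c\colon X\to\R^J_{>0}$ with $\Lambda c=k$. The right inverse $\Lambda^\dagger=\Lambda^T(\Lambda\Lambda^T)^{-1}$ is regular. Replacing $c$ by $c'+\Lambda^\dagger(k-\Lambda c')$, where $c'$ is a polynomial map close to $c$, we may assume that $c$ is regular.

Write $\Lambda^\dagger(\beta)_j=\sum_{a,b}\lambda_{jab}\,\beta(\pi e_a,\pi e_b)$ with regular functions $\lambda_{jab}$, where $e_1,\dots,e_N$ is the standard basis. Let $h$ be a common denominator, without zeros on $X$, of the $c_j$, the $\lambda_{jab}$ and the entries of $\pi$. Let $A$ be as in Corollary~\ref{cor:sos}. Then $\Lambda^\dagger(dv^2)\in A^J$ for every $v\in A$.

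For a large constant $C$ the function $C-1-|x|^2-h^{-2}$ is a sum of squares in $A$. Hence there is a map $\iota$ with components in $A$ and $|\iota|=1$, which has nonzero multiples of $1,x_1,\dots,x_N,1/h$ among its components. Choose $0<\epsilon<1$ such that all components of $c-\epsilon\Lambda^\dagger(|d\iota|^2)$ are positive. By Corollary~\ref{cor:sos} there are tuples $a_j$ of elements of $A$ with
\[
k=\epsilon|d\iota|^2+\sum_j|a_j|^2\alpha_j^2 .
\]
For large $D$ we can write $a=(a_1,\dots,a_J)=B\iota^{\otimes D}$ with a constant matrix $B$. Choose $M>0$ and a matrix $B'$ with $B^TB+B'^TB'=M\cdot\mathrm{Id}$, and put $b=B'\iota^{\otimes D}$. Then
\[
|a|^2+|b|^2=M,\qquad |da|^2+|db|^2=MD\,|d\iota|^2 .
\]
Let $\nu$ be a positive integer with $\nu^2\epsilon>MD$. Identifying $\C$ with $\R^2$, define
\[
u'=\Bigl(\frac{a_1z_1^\nu}{\nu},\dots,\frac{a_Jz_J^\nu}{\nu},\ \frac b\nu,\ \sqrt{\epsilon-MD/\nu^2}\;\iota\Bigr).
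\]
Since $|d(a_jz_j^\nu/\nu)|^2=\nu^{-2}|da_j|^2+|a_j|^2\alpha_j^2$, we get $|du'|^2=k$. Furthermore $|u'|^2=\epsilon-M(D-1)/\nu^2$ is a constant smaller than $1$. Adding a constant component gives $u$.
\end{proof}

Now we allow zeros and poles along a hypersurface.

\begin{lab}
\label{lab:setup}
Let $Z\subseteq X$ be a disjoint union of nonsingular algebraic hypersurfaces $Z_1,\dots,Z_r$, possibly with $r=0$, and let $\mu_1,\dots,\mu_r$ be integers. Near a point of $Z_i$ we write $\mu=\mu_i$ and denote by $t$ a local generator of the ideal of $Z$.

Let $L$ be the space of regular functions $F$ on $X\setminus Z$ such that $t^\mu F$ is regular along $Z$. Define $L^\infty$ in the same way with smooth functions. A tuple $F$ of elements of $L^\infty$ is \emph{base-point-free} if $F$ has no zero on $X\setminus Z$ and $t^\mu F$ has no zero on $Z$. In this case $k_F$ extends to a smooth form on $X$, which is regular if the components of $F$ lie in $L$.

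There is a base-point-free tuple $\varphi$ in $L$. Indeed, let $v_i$ be a tuple generating the ideal of $Z_i$. Take the tensor product of the tuples $(v_i/|v_i|^2)^{\otimes\mu_i}$ for $\mu_i>0$ and $v_i^{\otimes(-\mu_i)}$ for $\mu_i\le0$. A \emph{weight} is a function $P$ such that $P/|\varphi|^2$ extends to a positive regular function on $X$.
\end{lab}

\begin{prop}
\label{prop:length}
Let $P$ be a weight and let $k$ be a regular form on $X$. Assume that $k>k_G$ for some base-point-free tuple $G$ in $L^\infty$. Then there is a tuple $f$ in $L$ with $|f|^2=P$ and $k_f=k$.
\end{prop}
\begin{proof}
After multiplying $G$ by a positive smooth function on $X$ we have $|G|^2=P$. In the identity $G=\sum_j(G\varphi_j/|\varphi|^2)\,\varphi_j$ the coefficients are smooth on $X$. Approximating them by polynomials in the $C^1$-norm gives a tuple $W$ in $L$. The function $w=|W|^2/P$ is regular on $X$ and $C^1$-close to $1$.

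By Corollary~\ref{cor:sos} there is a regular map $v$ on $X$ with $|v|^2=P/|\varphi|^2$. Put
\[
F=\Bigl(\frac{2}{w+1}\,W,\ \frac{w-1}{w+1}\,v\otimes\varphi\Bigr).
\]
This is a tuple in $L$, and
\[
|F|^2=P\,\frac{4w+(w-1)^2}{(w+1)^2}=P .
\]
As the approximation improves, $F$ tends to $(G,0)$ in the $C^1$-sense, after multiplication by $t^\mu$ near $Z$. Hence $k_F$ tends to $k_G$ uniformly on $X$, and we may assume $k>k_F$. Lemma~\ref{lem:sphere} gives a regular map $u$ with $|u|=1$ and $|du|^2=k-k_F$. By \eqref{eq:polar} we can take $f=F\otimes u$.
\end{proof}

\section{Conical forms}
\label{sec:conical}

We keep the setup of \ref{lab:setup}. For a form $g$ and a positive function $P$ define
\[
k(P):=\frac gP-\Bigl(\frac{dP}{2P}\Bigr)^2 .
\]
By \eqref{eq:polar}, a map $f$ with $|f|^2=P$ satisfies $|df|^2=g$ if and only if $k_f=k(P)$. In view of Proposition~\ref{prop:length} we therefore look for a weight $P$ such that $k(P)$ is regular on all of $X$ and large.

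A \emph{chart} consists of regular functions $t,y_1,y_2,\dots$ on a Zariski open set, such that $t$ generates the ideal of $Z$ and the differentials are a basis of the cotangent space at every point of this set.

\begin{dfn}
A regular positive definite form $g$ on $X\setminus Z$ is \emph{conical} of orders $\mu_1,\dots,\mu_r$ if $Z$ is covered by charts in which
\[
g=t^{-2\mu}\Bigl(a\,\frac{dt^2}{t^2}+2\,\frac{dt}{t}\,\beta+\gamma\Bigr),\qquad
\beta=\sum_j\beta_j\,dy_j,\quad\gamma=\sum_{j,l}\gamma_{jl}\,dy_jdy_l,
\]
where the matrix with entries $a,\beta_j,\gamma_{jl}$ is regular and positive definite. It is \emph{straight} if in these charts
\[
2\mu\beta+da=0\quad\text{on }TZ .
\]
\end{dfn}

\begin{lem}
\label{lem:weight}
Let $g$ be conical and straight, with all $\mu_i\notin\{0,1\}$. Then there is a weight $P_0$ such that $k(P_0)$ is regular on $X$. Its restriction to $TZ$ is the positive definite form
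\[
k_Z=\frac{\mu^2}{a}\Bigl(\gamma-\frac{\beta^2}{a}\Bigr).
\]
\end{lem}
\begin{proof}
We first work in a chart. Let $P=t^{-2\mu}p$ with $p$ regular and positive near $Z$, and put $\lambda=\mu-t\,\partial_tp/(2p)$. Then
\[
k(P)=\Bigl(\frac ap-\lambda^2\Bigr)\frac{dt^2}{t^2}
+2\,\frac{dt}{t}\Bigl(\frac\beta p+\lambda\,\frac{d_yp}{2p}\Bigr)
+\frac\gamma p-\Bigl(\frac{d_yp}{2p}\Bigr)^2 .
\]
The first term is regular along $Z$ if and only if $a\equiv\mu^2p-\mu t\,\partial_tp$ modulo $t^2$. Expanding $a=a_0+a_1t+\cdots$ and $p=p_0+p_1t+\cdots$, this means
\[
a_0=\mu^2p_0,\qquad a_1=\mu(\mu-1)p_1 .
\]
These equations determine $p$ modulo $t^2$, and they are solved by the regular function
\[
p=\frac a{\mu^2}+\frac{t\,\partial_ta}{\mu^2(\mu-1)} .
\]
If they hold, the second term is regular along $Z$ if and only if $\beta+da/(2\mu)=0$ on $TZ$, which is our assumption. The restriction of $k(P)$ to $TZ$ is then $\mu^2\gamma/a-(da/2a)^2=k_Z$. It is positive definite, being a positive multiple of a Schur complement. Since regularity of $k(P)$ does not refer to a chart, two local solutions $P$ have the same value of $P/|\varphi|^2$ modulo $t^2$.

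It remains to glue. Cover $X$ by finitely many charts and the set $X\setminus Z$. On a chart let $\rho_j=P/|\varphi|^2$ for the local solution $P$, and on $X\setminus Z$ let $\rho_j=1$. Write the sets of the cover as $\{h_j\neq0\}$ with polynomials $h_j$ such that $h_j\rho_j$ is a polynomial. Then
\[
\rho=\frac{\sum_jh_j^4\rho_j}{\sum_jh_j^4}
\]
is regular on $X$. On the $l$-th chart each function $h_j^4(\rho_j-\rho_l)$ vanishes together with its differential at all points of $Z$, both where $h_j\ne0$ and where $h_j=0$. Hence $\rho\equiv\rho_l$ modulo $t^2$, and in particular $\rho$ is positive near $Z$.

Let $s_0$ be the sum of the squares of a set of generators of the ideal of $Z$. It is positive on $X\setminus Z$, and $s_0/t^2$ is regular and positive along $Z$. For a large constant $C_0$ the weight $P_0=(\rho+C_0s_0)|\varphi|^2$ has the required properties.
\end{proof}

\begin{thm}
\label{thm:conical}
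Let $g$ be conical and straight, with all $\mu_i\notin\{0,1,2\}$. Assume that on a neighborhood of each $Z_i$ there is a tuple $G_i$ such that $t^\mu G_i$ is smooth and nowhere zero, and $k_{G_i}<k_Z$ on $TZ_i$. Then $g=|df|^2$ for a regular map $f$ on $X\setminus Z$.
\end{thm}
\begin{proof}
We may assume that the neighborhoods are disjoint. Let $\chi_i$ be a smooth function supported in the $i$-th one and equal to $1$ near $Z_i$. Then
\[
G=\Bigl(\chi_1G_1,\dots,\chi_rG_r,\ \bigl(1-\textstyle\sum_i\chi_i\bigr)\varphi\Bigr)
\]
is a base-point-free tuple in $L^\infty$ with $k_G<k_Z$ on $TZ$. By Proposition~\ref{prop:length} it is enough to find a weight $P$ such that $k(P)$ is regular on $X$ and $k(P)>k_G$.

Let $P_0$ and $s_0$ be as in Lemma~\ref{lem:weight} and its proof. We take
\[
P=\frac{P_0}{1+Cs},\qquad s=e\,s_0,
\]
with a positive regular function $e$ and a constant $C>0$ to be chosen. Since $P/P_0\equiv1$ modulo $t^2$, the form $k(P)$ is regular on $X$. Put
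\[
\hat g=\frac g{P_0},\qquad\theta=\frac{dP_0}{2P_0},\qquad\eta=\frac{ds}{2s},\qquad\epsilon=\frac1{1+Cs}.
\]
Then $\hat g=k(P_0)+\theta^2$ and $dP/(2P)=\theta-Cs\epsilon\,\eta$. Using $Cs\epsilon=1-\epsilon$ we get on $X\setminus Z$
\begin{equation}
\label{eq:kP}
k(P)=k(P_0)+Cs\,B_\epsilon,
\end{equation}
where
\[
B_\epsilon=\hat g+2\epsilon\,\theta\eta-\epsilon(1-\epsilon)\eta^2
=k(P_0)+(\theta+\epsilon\eta)^2-\epsilon\eta^2 .
\]

Let $T$ be the logarithmic tangent bundle. It equals $TX$ outside $Z$ and has the basis $t\partial_t,\partial_{y_1},\partial_{y_2},\dots$ in a chart. On all of $X$, the form $\hat g$ is continuous and positive definite on $T$, and $\theta,\eta$ are continuous linear forms on $T$.

We claim that $e$ can be chosen such that $B_\epsilon$ is positive definite on $T|_Z$ for all $\epsilon\in[0,1]$. This is an open condition on $e$ in the $C^1$-norm, so it suffices to find a smooth positive $e$. The function $P_0s_0^\mu$ is smooth and positive near $Z$. Choose $e$ equal to $(P_0s_0^\mu)^{-1/\mu}$ near $Z$. Then $\theta=-\mu\eta$ there. For a vector $v=\xi\,t\partial_t+Y$ of $T|_Z$, with $Y$ a combination of the $\partial_{y_j}$, we get
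\[
B_\epsilon(v)=k_Z(Y)+\bigl((\mu-\epsilon)^2-\epsilon\bigr)\,\eta(v)^2 .
\]
The last coefficient is positive on $[0,1]$, because $\mu\ge3$ or $\mu\le-1$. If $Y=0$, then $\eta(v)=\xi$. This proves the claim.

Fix a regular $e$ with this property. By compactness there are a neighborhood $V$ of $Z$ and $0<c<1$ with $B_\epsilon\ge c\hat g$ on $V$ for all $\epsilon\in[0,1]$. Outside $V$ the function $1/(1+Cs)$ tends to $0$ uniformly as $C\to\infty$, and $B_0=\hat g$. Hence for all large $C$, equation \eqref{eq:kP} gives
\begin{equation}
\label{eq:lower}
k(P)-k_G\ \ge\ k(P_0)-k_G+cC\,s\hat g
\end{equation}
on $X\setminus Z$. The form $s\hat g$ extends to a continuous psd form on the ordinary tangent bundle $TX$, so \eqref{eq:lower} holds on all of $X$. This form is positive definite outside $Z$, and along $Z$ its kernel is $TZ$. On $TZ$ the form $k(P_0)-k_G=k_Z-k_G$ is positive definite. By compactness of the unit tangent bundle, the right hand side of \eqref{eq:lower} is positive definite for large $C$.
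\end{proof}

\section{Polynomial forms}
\label{sec:polynomial}

We call a psd polynomial form $g\neq0$ on $\R^n$ \emph{definite} if all of its initial forms, including the one at infinity, are positive definite on $\R^n\setminus\{0\}$. Such a form is positive definite outside a large ball and on a punctured neighborhood of every point. Hence it is positive definite except at finitely many points, where it vanishes.

\begin{thm}
\label{thm:definite}
Let $g$ be a definite polynomial form of degree at least $4$. Consider the following conditions.
\begin{enumerate}
\item All initial forms are straight, and those of degree $4,8,12,\dots$ are wide.
\item $g=|df|^2$ for a rational map $f$ that is regular wherever $g\neq0$.
\item $g=|df|^2$ for a rational map $f$.
\item All initial forms are straight, and those of degree $4,8,12,\dots$ are weakly wide.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.
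\end{thm}
\begin{proof}
The last implication is Proposition~\ref{prop:necessary} together with Corollary~\ref{cor:wide}, so only the first one needs a proof.

Let $X$ be the blow-up of $\P^n$ at the zeros of $g$. Let $Z$ consist of the exceptional divisors and the hyperplane at infinity. Consider one of these components, and let $g^0$ be the corresponding initial form, of degree $2m-2$. Up to a translation and a permutation of the coordinates, the component is covered by the charts
\[
x=t\cdot(1,y)\quad\text{at a zero},\qquad x=t^{-1}\cdot(1,y)\quad\text{at infinity}.
\]
In them
\[
dx=t^{\pm1}\Bigl(\pm(1,y)\frac{dt}t+(0,dy)\Bigr),\qquad E=\pm t\partial_t .
\]
Hence $g$ is conical, with $\mu=-m\le-2$ at a zero and $\mu=m\ge3$ at infinity. The form $g^0$ is obtained from $g$ by setting $t=0$ in $a,\beta,\gamma$. With these values
\[
g^0(E,\cdot)=\pm t^{-2\mu}\Bigl(a\,\frac{dt}t+\beta\Bigr),
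\]
and this is closed if and only if $2\mu\beta+da=0$. So $g$ is straight. The function $R$ in \eqref{eq:cone} satisfies $R^2=t^{-2\mu}a/\mu^2$, which shows that $k_Z$ is the link of $g^0$.

If $m$ is even, let $\psi=1$. If $m$ is odd, let $\psi$ be an odd map as in the definition of a wide form. In both cases $G_i(x)=|x|^m\psi(x/|x|)$ satisfies $G_i(sx)=s^mG_i(x)$ for all real $s\ne0$. Thus $t^\mu G_i=G_i(1,y)$ is smooth and nowhere zero, and $k_{G_i}=|d\psi|^2<k_Z$ on $TZ_i$. Now apply Theorem~\ref{thm:conical}.
\end{proof}

For multiples of the Euclidean metric, straightness already implies the other hypotheses.

\begin{thm}
\label{thm:conformal}
Let $0\neq Q\in\R[x_1,\dots,x_n]$ be nonnegative. The following are equivalent.
\begin{enumerate}
\item $Q\,|dx|^2=|df|^2$ for a rational map $f$.
\item $Q\,|dx|^2=|df|^2$ for a Nash map $f$ on a non-empty Zariski open subset of $\R^n$.
\item The highest homogeneous part of $Q$, and for every real zero $a$ of $Q$ the lowest homogeneous part of $Q(a+x)$, is a constant multiple of a power of $|x|^2$.
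\end{enumerate}
\end{thm}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ follows from Proposition~\ref{prop:necessary} and Example~\ref{ex:round}.

Assume (3). Then $Q\,|dx|^2$ is definite. By Example~\ref{ex:round} all its initial forms are straight, and those of positive degree are wide. If $\deg Q\ge4$, Theorem~\ref{thm:definite} gives (1). If $Q$ is constant there is nothing to show.

If $\deg Q=2$, then after a translation $Q=c|x|^2+c'$ with $c>0$ and $c'\ge0$. So it is enough to treat $|x|^2|dx|^2=dR^2+R^2k$, where $R=|x|^2/2$ and $k$ is four times the round metric. Lemma~\ref{lem:sphere} gives a regular map $u$ on $\P^{n-1}$ with $|u|=1$ and $|du|^2=k$. Then $f=Ru$ is a rational solution.
\end{proof}

For arbitrary positive definite forms, wideness and the restriction on the degree can be removed by passing to a cover ramified at infinity.

\begin{thm}
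\label{thm:embedding}
Let $g$ be a positive definite polynomial form on $\R^n$ of positive degree, whose initial form $g^\infty$ at infinity is positive definite on $\R^n\setminus\{0\}$. The following are equivalent.
\begin{enumerate}
\item $g$ is induced by a closed Nash embedding $\R^n\to\R^q$ for some $q$.
\item $g=|df|^2$ for a Nash map $f$ on a non-empty Zariski open subset of $\R^n$.
\item $g^\infty$ is straight.
\end{enumerate}
If these conditions hold and $\deg g\in\{6,10,14,\dots\}$, the embedding can be chosen rational without real poles.
\end{thm}
\begin{proof}
We have $(1)\Rightarrow(2)\Rightarrow(3)$ by Proposition~\ref{prop:necessary}. Assume (3) and write $\deg g=2m-2$ with $m\ge2$. For small $\delta>0$ the form $g-\delta^2|dx|^2$ satisfies the same hypotheses. If it is induced by a map $f$, then $g$ is induced by the closed embedding $(\delta x,f)$. So it suffices to induce $g$ by a map defined on all of $\R^n$.

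The initial forms of $g$ at points of $\R^n$ are constant, hence straight. The last assertion therefore follows from Theorem~\ref{thm:definite}.

In general let
\[
X=\{(t,v)\in\R\times\R^n\colon t^4+|v|^2=1\},\qquad Z=\{t=0\},\qquad x=v/t^2 .
\]
Each of the two components of $X\setminus Z$ is mapped to $\R^n$ by a Nash diffeomorphism, whose inverse is given by $t=\pm(1+|x|^2)^{-1/4}$ and $v=t^2x$. Let $\tilde g_{ij}(x_0,x)$ be the homogenization of $g_{ij}$ in degree $2m-2$. The pullback of $g$ is
\[
t^{-4m}\sum_{i,j}\tilde g_{ij}(t^2,v)\,\omega_i\omega_j,\qquad\omega_i=dv_i-2v_i\frac{dt}t .
\]
Along the sphere $Z$ the tuple $\omega$ maps $t\partial_t$ to $-2v$ and is the inclusion on $TZ=v^\perp$. Hence the pullback is conical of order $\mu=2m\ge4$, and on $Z$ we have
\[
a=4\,g^\infty(E,E),\qquad\beta=-2\,g^\infty(E,\cdot).
\]
By \eqref{eq:straight} this gives $\beta=-da/(4m)$ on $TZ$, so the pullback is straight. Theorem~\ref{thm:conical} applies with the single function $G_1=t^{-2m}$, for which $k_{G_1}=0$. Restricting the resulting regular map to $\{t>0\}$ gives a Nash map on $\R^n$ that induces $g$.
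\end{proof}

Straightness of $g^\infty$ is a linear condition, and by Example~\ref{ex:round} it is nontrivial in every positive even degree. So a general positive definite form of fixed degree has no algebraic solution. If the degree may be raised, an arbitrarily small perturbation has a rational one.

\begin{cor}
Let $g$ be a psd polynomial form and let $l\ge2$ with $2l>\deg g$. For every $\delta>0$ the form $g+\delta(1+|x|^2)^l|dx|^2$ is induced by a rational map without real poles.
\end{cor}
\begin{proof}
This form is positive definite. Its initial form at infinity is $\delta|x|^{2l}|dx|^2$, which is straight and wide. Apply Theorem~\ref{thm:definite}.
\end{proof}

\begin{example}
The form $(1+x_1^2+2x_2^2)(dx_1^2+dx_2^2)$ is a sum of squares of polynomial $1$-forms. By Theorem~\ref{thm:conformal} it is not induced by any Nash map on $\R^2$.

For $c>0$ consider the form
\[
g=|dx|^2+|x|^2\Bigl(9\,(x\cdot dx)^2+c\,\bigl(|x|^2|dx|^2-(x\cdot dx)^2\bigr)\Bigr)
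\]
of degree $4$. Its initial form at infinity is $dR^2+R^2k$, where $R=|x|^3$ and $k$ is $c$ times the round metric. Thus $g$ has an isometric Nash embedding for every $c>0$, and it is induced by a rational map for $c>1$. For $c<1$ antipodal points have distance less than $\pi$ with respect to $k$. So the initial form is not weakly wide, and no rational map induces $g$.
\end{example}

\begin{rem}
\label{rem:open}
For forms that are not multiples of $|dx|^2$, our results do not decide the existence of a rational solution in the following situations, assuming all initial forms are straight: the form is not definite; it has degree $2$; or an initial form of degree $4,8,12,\dots$ is weakly wide but not wide, as for $c=1$ above. Furthermore, the number of squares in our construction depends on $g$. We do not know whether it can be bounded in terms of $n$ for rational solutions.
\end{rem}

\end{document}
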